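\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Lag}{\mathscr L}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}:}

\title{\textbf{On the Classification of Lagrangian 1-Forms for Discrete-Time Systems with Pair Interaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which discrete-time $N$-particle Lagrangians with an analytic pair interaction, an arbitrary potential and a lattice parameter coupled to the centre of mass satisfy the closure relation. For each $N\ge2$, apart from interactions of finite rank, they are the Ruijsenaars-Schneider and Calogero-Moser systems (elliptic, hyperbolic or rational) and the hyperbolic and rational Goldfish systems. In particular, the elliptic Goldfish Lagrangian has no closure relation. The same list is forced by a weaker requirement on a single flow, namely that the centre of mass moves uniformly. The proof applies the converse of Abel's theorem to the semi-continuous constraint equations. For every system on the list we prove the discrete-time closure relation, and the continuous-time one for all pairs of flows.
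\end{abstract}

\section{Introduction}

A Lagrangian multiform, in the sense of Lobb and Nijhoff \cite{LN}, describes a family of compatible equations by one action. Its central property is the \emph{closure relation}: on solutions, the action is unchanged when the curve or surface of integration is deformed. For many-body systems in discrete time \cite{NP,NRK}, this relation has been verified one model at a time. The rational Calogero-Moser (CM) system was treated in \cite{YLN}, the rational Ruijsenaars-Schneider (RS) system in \cite{YN}, and the rational Goldfish (GF) system in \cite{JYT1}. Jairuk, Yoo-Kong and Tanasittikosol \cite{JYT} then treated the hyperbolic CM system. They noted that the same argument applies to the elliptic CM system, and left the elliptic RS and elliptic GF systems open.

Suris \cite{S} showed that, for commuting maps, closure is equivalent to the spectrality property of Kuznetsov and Sklyanin \cite{KS}, whose examples include the elliptic RS system. These two results give the elliptic RS closure relation once commuting branches of the multivalued maps are selected. The question of branches is solved for Toda-type systems in \cite{BPS}; see \cite{HR} for the solvability problem in the elliptic case and \cite{RR} for the quantum counterpart. In the converse direction, Kongkoom, Nijhoff and Yoo-Kong \cite{KNY} recover the elliptic potentials in continuous time from an ansatz for the first two Lagrangians, and Byatt-Smith and Braden \cite{BB} study the functional equation imposed by Poincar\'e invariance. We know of no classification in discrete time. It cannot be read off from the continuous results, because a general discrete Lagrangian need not have a continuum limit.

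In this paper we keep the shape of the Lagrangian of \cite{JYT}, replace its pair interaction and its potential by unknown analytic functions, and solve the closure relation for them. Section \ref{disc} states the classification, Theorem \ref{main}, which is our main result. It also gives a direct proof, with explicit branches, that every system on the list is closed. In section \ref{semi} we prove the classification by means of the skew limit, and deduce that the elliptic GF question has a negative answer. Section \ref{cont} derives the continuous-time hierarchy, and the last section contains a summary and some remarks.

\section{The discrete-time flows}\label{disc}

Let $x=(x_1,\dots,x_N)$ be the positions at a site of the $(n,m)$-lattice. We write $y=\widetilde x$, $z=\widehat x$ and $w=\widehat{\widetilde x}$ for the positions at $(n+1,m)$, $(n,m+1)$ and $(n+1,m+1)$, and we put $\Xi(x)=\sum_ix_i$.

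\hd{The Lagrangians} To an edge with lattice parameter $p$ we attach
\begin{equation}\label{L}
\Lag_p(x,y)=\sum_{i,j=1}^Nf(x_i-y_j)-\frac12\bigl(G(x)+G(y)\bigr)+p\,\Xi(x-y).
\end{equation}
The case of \cite{JYT} is $f=-\log\sinh$ and $G(x)=\sum_{i\ne j}f(x_i-x_j)$. The Lagrangians of \cite{YLN,YN,JYT1} are of the same type. We write
\[
\varphi=f',\qquad h=f''.
\]
We work locally in the complex domain. The function $h$ is meromorphic on a connected open subset of $\mathbb C$, and a branch of its second primitive $f$ is fixed near each argument. The potential $G$ is any function holomorphic near the configurations considered. No parity, periodicity or singularity is prescribed, and $G$ need not be a sum over pairs.

If $h$ is an \emph{exponential polynomial}, that is, a finite linear combination of functions $u^ke^{\mu u}$, then the matrix $h(x_i-y_j)$ has bounded rank and \eqref{L} defines no map for large $N$. These are the interactions of finite rank that we exclude.

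\hd{The corner equations} Let $p,q$ be the parameters of the two directions and let $r=p-q$. The two paths from $x$ to $w$ differ in action by
\begin{equation}\label{Delta}
\Delta=\Lag_p(x,y)+\Lag_q(y,w)-\Lag_q(x,z)-\Lag_p(z,w).
\end{equation}
The parameters enter $\Delta$ only through the term $r\,\Xi(x+w-y-z)$. Varying $x,y,z,w$ in turn gives
\begin{subequations}\label{E}
\begin{align}
\sum_j\bigl(\varphi(x_i-y_j)-\varphi(x_i-z_j)\bigr)+r&=0,\label{Ex}\\
\sum_i\bigl(\varphi(y_j-w_i)-\varphi(x_i-y_j)\bigr)-r&=\partial_jG(y),\label{Ey}\\
\sum_i\bigl(\varphi(z_j-w_i)-\varphi(x_i-z_j)\bigr)+r&=\partial_jG(z),\label{Ez}\\
\sum_j\bigl(\varphi(z_j-w_i)-\varphi(y_j-w_i)\bigr)+r&=0.\label{Ew}
\end{align}
\end{subequations}
For $r=0$ and $z=y$ these reduce to the equations of motion of a single flow,
\begin{equation}\label{EL}
\sum_i\bigl(\varphi(y_j-w_i)-\varphi(x_i-y_j)\bigr)=\partial_jG(y).
\end{equation}

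\hd{The closure relation} A solution $(x,y,w)$ of \eqref{EL} is a \emph{regular segment} if the matrices $h(x_i-y_j)$ and $h(y_j-w_i)$ are finite and invertible. Near such a segment and for small $r$, equations \eqref{Ex} and \eqref{Ey} determine $z$ (close to $y$) and $w$ as functions of $(x,y,r)$. We call the 1-form \emph{closed} there if $\Delta=0$ for all these data. We call it \emph{consistent} there if \eqref{Ez} and \eqref{Ew} hold for all these data, which means that the two flows commute.

\hd{The classification} Let $[u]$ denote the Weierstrass function $\sigma(u)$, or $\kappa^{-1}\sinh\kappa u$ with $\kappa\in\mathbb C\setminus\{0\}$, or $u$. Let $\Lambda$ be its set of zeros and $\rho(u)=[u]'/[u]$. Consider the three families
\begin{equation}\label{list}
\begin{aligned}
&\text{RS:}&\varphi_*(u)&=\log\frac{[u]}{[u-\lambda]},&&\lambda\notin\Lambda,\\
&\text{CM:}&\varphi_*(u)&=\rho(u),\\
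&\text{GF:}&\varphi_*(u)&=\log[u],&&[u]=\kappa^{-1}\sinh\kappa u\ \text{ or }\ [u]=u.
\end{aligned}
\end{equation}
For CM and GF we set $\lambda=0$.

\begin{thm}\label{main}
Let $N\ge2$, and suppose that $h$ is not an exponential polynomial. If the 1-form \eqref{L} is closed or consistent near one regular segment, then
\begin{equation}\label{f}
\varphi(c+u)=a\,\varphi_*(u)+bu+d
\end{equation}
for some constants $a\ne0$, $b$, $c$, $d$ and some $\varphi_*$ in \eqref{list}. If it is closed, then moreover
\begin{equation}\label{G}
G(y)=\sum_{j\ne k}f(c+y_j-y_k)
\end{equation}
near the middle point of the segment, up to a constant and, for RS and GF, a linear function with coefficients in $2\pi\mathrm ia\,\mathbb Z$.

Conversely, for every $N$, each Lagrangian given by \eqref{f} and \eqref{G} has regular segments near which it is closed and consistent.
\end{thm}

The linear function reflects the choice of logarithms and disappears from the exponentiated equations. The direct statement is proved in section \ref{semi}, and the converse in the rest of this section. Dividing \eqref{L} by $a$, shifting $x(n,m)$ by $(n+m)c$ and redefining $p$, we may assume
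\begin{equation}\label{norm}
\varphi(u)=\varphi_*(u)+bu,\qquad G(y)=\sum_{j\ne k}f(y_j-y_k).
\end{equation}

\hd{The bilinear identities} We use the known link between these equations of motion and the zeros of solutions of Hirota's bilinear equation \cite{NRK,KLWZ,YN}. Put $X(u)=\prod_i[u-x_i]$, and define $Y,Z,W$ in the same way. With $s=r+b\,\Xi(z-y)$, let
\begin{equation}\label{T}
\begin{aligned}
&\text{RS:}&T(u)&=e^sY(u)Z(u-\lambda)-Y(u-\lambda)Z(u),\\
&\text{CM:}&T&=Y'Z-YZ'+sYZ,\\
&\text{GF:}&T&=T_1T_2,\qquad T_1=e^sY-Z,\quad T_2=e^sZ-Y.
\end{aligned}
\end{equation}
In the next lemma the corner equations for RS and GF are read modulo $2\pi\mathrm i$. We say that $x,w$ \emph{split} $T$ if the $2N$ numbers $x_i$, $w_i+\lambda$ are zeros of $T$, no class modulo $\Lambda$ being listed more often than its multiplicity. For GF we require this of the $x_i$ and $T_1$, and of the $w_i$ and $T_2$.

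\begin{lem}\label{bil}
Assume \eqref{norm}. Suppose that $y_j-z_k\notin\Lambda$ for all $j,k$, and that no $y_j-y_k$ or $z_j-z_k$ with $j\neq k$ is a pole of $h$.
\begin{enumerate}
\item[(i)] Equation \eqref{Ex} implies $T(x_i)=0$, and \eqref{Ew} implies $T(w_i+\lambda)=0$. For GF they imply $T_1(x_i)=0$ and $T_2(w_i)=0$.
\item[(ii)] If $x,w$ split $T$, then $\Xi(x+w-y-z)\in\Lambda$.
\item[(iii)] If in addition $\Xi(x+w-y-z)=0$, then all terms of \eqref{E} are finite and all four equations hold.
\end{enumerate}
\end{lem}

The proof is given in appendix \ref{appA}.

\hd{The commuting maps} Fix $(x^0,P^0)\in\mathbb C^{2N}$ such that no $x^0_i-x^0_j$ with $i\neq j$ is a pole of $h$, and fix branches of $f$ near these differences. Define $B_p:(x,P)\mapsto(y,\widetilde P)$ by
\[
P=\partial_x\Lag_p(x,y),\qquad \widetilde P=-\partial_y\Lag_p(x,y).
\]
Near $u=0$ we have $\varphi=\log u+\varphi_0$ for RS and GF, and $\varphi=1/u+\varphi_0$ for CM, with $\varphi_0$ holomorphic. Put $\varepsilon_p=e^{-p}$ and $\varepsilon_p=-1/p$, respectively, and
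\[
\Pi_i=P_i+\tfrac12\partial_iG(x)-\varphi_0(x_i-y_i)-\sum_{j\ne i}\varphi(x_i-y_j).
\]
The equations of the map become
\begin{subequations}
\begin{gather}
x_i-y_i=\varepsilon_pe^{\Pi_i}\quad\text{(RS, GF)},\qquad x_i-y_i=\frac{\varepsilon_p}{1+\varepsilon_p\Pi_i}\quad\text{(CM)},\label{step}\\
\widetilde P_i=P_i+\sum_{j\ne i}\bigl(\varphi(x_j-y_i)-\varphi(x_i-y_j)\bigr)+\tfrac12\bigl(\partial_iG(x)+\partial_iG(y)\bigr).
\end{gather}
\end{subequations}
By the implicit function theorem, \eqref{step} has a unique solution $y$ near $x$. Thus $B_p$ is holomorphic in $(x,P,\varepsilon_p)$ near $(x^0,P^0,0)$, and it is the identity at $\varepsilon_p=0$.

In $f(x_i-y_i)$ we take $\log(x_i-y_i)=\Pi_i-p$ for RS and GF. For CM we take $\log\varepsilon_p-\log(1+\varepsilon_p\Pi_i)$, with a fixed branch of $\log\varepsilon_p$ on $\operatorname{Re}p>0$. Then $\Lag_p$ is holomorphic in $(x,P,p)$ for large $\operatorname{Re}p$, and
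\begin{equation}\label{dL}
d\Lag_p=P\cdot dx-\widetilde P\cdot dy+\Xi(x-y)\,dp.
\end{equation}

\begin{thm}\label{exist}
For $(x,P)$ near $(x^0,P^0)$ and all $p,q$ with sufficiently large real parts,
\[
B_pB_q=B_qB_p,\qquad \Xi(x+w-y-z)=0,\qquad \Delta=0.
\]
For $p=q$ the segment $(x,y,w)$ is regular.
\end{thm}

\begin{proof}
Fix $(x,P)$ and nonzero numbers $\alpha\ne\beta$, and put $\varepsilon_p=t\alpha$, $\varepsilon_q=t\beta$. Let $y,z$ be the positions given by $B_p,B_q$. By \eqref{step}, each $y_j-z_j$ has a simple zero at $t=0$, so Lemma \ref{bil} applies for small $t\ne0$. Both edges start with the same momentum, so \eqref{Ex} holds and the $x_i$ are zeros of $T$ (of $T_1$ for GF). As $t\to0$, locally uniformly in $u$,
\[
T\to\Bigl(\frac\beta\alpha-1\Bigr)X(u)X(u-\lambda),\qquad \frac Ts\to X^2,\qquad T_2\to\Bigl(\frac\beta\alpha-1\Bigr)X
\]
for RS, CM and GF, respectively. Hurwitz's theorem gives $w_i\to x_i$ such that $x,w$ split $T$. The number $\Xi(x+w-y-z)$ lies in $\Lambda$ and tends to zero, so it vanishes for small $t$. Hence all corner equations hold, modulo $2\pi\mathrm i$ for RS and GF.

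By the uniqueness in \eqref{step}, equations \eqref{Ey} and \eqref{Ez} say that $w$ is the position of both $B_qB_p(x,P)$ and $B_pB_q(x,P)$. By \eqref{Ew} the two momenta agree modulo $2\pi\mathrm i$. Both are close to $P$, so they are equal. The first two identities are holomorphic in $(\varepsilon_p,\varepsilon_q)$ and hold near the origin on all the lines considered, so they hold identically.

Adding \eqref{dL} around the square now gives $d\Delta=\Xi(x+w-y-z)\,dr=0$. Since $\Delta=0$ at $p=q$, it vanishes everywhere. Finally, the diagonal entries of $h(x_i-y_j)$ and $h(y_j-w_i)$ tend to infinity as $\varepsilon_p=\varepsilon_q\to0$, while the other entries stay bounded. So both matrices are invertible.
\end{proof}

Since $p,q$ are arbitrary, the theorem applies to any number of lattice directions. The identities persist under analytic continuation in the positions and parameters. For real data, the real part of $\Delta=0$ is the closure relation written with $\ln|\cdot|$, as in \cite{JYT}.

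\section{The semi-continuous time flows}\label{semi}

In this section we prove the direct part of Theorem \ref{main}. The functions $f$ and $G$ are again arbitrary.

\hd{The skew limit} Regard $\Delta$ as a function of $(x,y,r)$ near a regular segment. At $r=0$ all four equations \eqref{E} hold, so only the explicit dependence on $r$ contributes to the derivative:
\[
\frac{\partial\Delta}{\partial r}\Big|_{r=0}=\Xi(x-2y+w).
\]
If the 1-form is closed, this vanishes. If it is consistent, then $d\Delta=\Xi(x+w-y-z)\,dr$, so $\Delta$ depends on $r$ alone and $\Xi(x-2y+w)$ is constant. It therefore suffices to prove the following statement about a single flow.

\begin{thm}\label{com}
Let $N\ge2$, and suppose that $h$ is not an exponential polynomial. If
\begin{equation}\label{acc}
\Xi(x-2y+w)=\mathrm{const}
\end{equation}
on all solutions of \eqref{EL} near one regular segment, then \eqref{f} holds. If the constant is zero, then \eqref{G} holds in the sense of Theorem \ref{main}.
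\end{thm}

Both $(x,y)$ and $(w,y)$ are local coordinates on the manifold of solutions. In the proof we freely replace the given segment by a generic nearby one.

\hd{Constraints} Define the velocity $v=\partial z/\partial r|_{r=0}$. By \eqref{Ex}, it is the unique solution of
\begin{subequations}\label{con}
\begin{equation}\label{con1}
1+\sum_jv_j\,h(x_i-y_j)=0,\qquad i=1,\dots,N.
\end{equation}
We claim that also
\begin{equation}\label{con2}
1+\sum_jv_j\,h(y_j-w_i)=0,\qquad i=1,\dots,N.
\end{equation}
\end{subequations}
For $h=\sinh^{-2}$ these are the constraints of the $\tau_1$-flow in \cite{JYT}.

To treat $x$ and $w$ together, write $(u_1,\dots,u_{2N})=(x,w)$ and define $2N$ arcs in $\mathbb C^N$ by
\[
\xi^\mu_j(u)=h(u-y_j)\quad(\mu\le N),\qquad \xi^\mu_j(u)=h(y_j-u)\quad(\mu>N),
\]
for $u$ near $u_\mu$. Put $\xi_0^\mu=1$ and $\Psi_\mu=1+\sum_jv_j\xi_j^\mu$. A dot denotes $\partial/\partial u$, and an omitted argument is $u_\mu$. Differentiating \eqref{acc} and \eqref{EL} at fixed $y$ gives
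\begin{equation}\label{abel}
\sum_{\mu=1}^{2N}\xi_\alpha^\mu\,du_\mu=0,\qquad\alpha=0,1,\dots,N.
\end{equation}
Hence $\sum_\mu\Psi_\mu\,du_\mu=0$. The first $N$ terms vanish by \eqref{con1}, and the $dw_i$ are independent. This proves \eqref{con2}.

Next we show that no $\dot\Psi_\mu$ vanishes identically. If $\dot\Psi_1\equiv0$, differentiating \eqref{con1} shows that $v$ does not depend on $x_1$. With $x_2,\dots,x_N$ frozen, we get
\[
1+\sum_jv_j(y)\,h(u-y_j)=0
\]
for $(u,y)$ in an open set. Choose $k$ with $v_k\neq0$ and vary $y_k$ alone. All small translates of $h(u-y_k)$, and hence all its derivatives, lie in the span of $1$ and the $h(u-y_j)$ with $j\ne k$. So $h$ solves a linear differential equation with constant coefficients, contrary to the hypothesis. The other values of $\mu$ are treated in the same way, using the coordinates $(w,y)$ and \eqref{con2} when $\mu>N$.

We may thus assume that all $m_\mu=1/\dot\Psi_\mu$ are finite. Then $(y,v)$ are local coordinates. We may also assume that all $v_j$ and all $\dot\xi^\mu_j$ with $j\ge1$ are nonzero. From \eqref{con},
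\begin{equation}\label{der}
\frac{\partial u_\mu}{\partial v_k}=-m_\mu\xi_k^\mu,\qquad\frac{\partial u_\mu}{\partial y_k}=m_\mu v_k\dot\xi_k^\mu .
\end{equation}

\hd{Trace identities} We have
\begin{subequations}\label{tr}
\begin{align}
\sum_\mu m_\mu\,\xi^\mu_\alpha\xi^\mu_\beta&=0&&(0\le\alpha,\beta\le N),\label{t1}\\
\sum_\mu m_\mu\,v_k\dot\xi^\mu_k&=2&&(1\le k\le N),\label{t2}\\
\sum_\mu m_\mu\,v_k\xi^\mu_j\dot\xi^\mu_k&=-\partial_j\partial_kG(y)&&(1\le j\ne k\le N).\label{t3}
\end{align}
\end{subequations}
Indeed, \eqref{abel} and \eqref{der} give \eqref{t1} for $\beta\ge1$, and the case $\beta=0$ follows from $\Psi_\mu=0$. Equations \eqref{t2} and \eqref{t3} are the $y_k$-derivatives of \eqref{acc} and \eqref{EL} at fixed $v$.

\hd{The algebraic curve} By \eqref{con}, the $2N$ points $\xi^\mu\in\mathbb C^N$ lie on the hyperplane $1+v\cdot\xi=0$. We check that they are generically distinct. The first $N$ are linearly independent, and so are the last $N$. Suppose that $\xi^\mu=\xi^\nu$ identically, with $\mu\le N<\nu$. Write \eqref{t1} as the matrix identity
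\[
\sum_{\gamma\le N}m_\gamma\xi^\gamma(\xi^\gamma)^T+m_\nu\xi^\mu(\xi^\mu)^T=-\sum_{\gamma>N,\ \gamma\ne\nu}m_\gamma\xi^\gamma(\xi^\gamma)^T.
\]
The right side has rank $N-1$, which forces $m_\nu=-m_\mu$. Differentiating $\xi^\mu=\xi^\nu$ with respect to $v$ then gives $\dot\xi^\nu=-\dot\xi^\mu$. Differentiating $\xi_1^\mu=\xi_1^\nu$ with respect to $y_2$ gives $2m_\mu v_2\dot\xi_1^\mu\dot\xi_2^\mu=0$, a contradiction.

We now fix $y$ and use the following classical result, which underlies the Lie--Wirtinger theory of double translation manifolds; see \cite{Gr} and \cite[Theorem 4.1.1]{PP}.

\medskip\noindent\emph{Converse of Abel's theorem. Let $k$ germs of smooth curves in $\mathbb P^N$, $N\ge2$, meet a hyperplane transversally at $k$ distinct points. Let each germ carry a nonzero holomorphic 1-form. Pull these forms back to the space of nearby hyperplanes by the intersection points, and suppose that their sum is zero. Then the germs lie on an algebraic curve of degree $k$, possibly reducible, and the forms are restrictions of one rational 1-form on it.}

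\medskip
Equation \eqref{abel} with $\alpha=0$ is this hypothesis for our arcs and the forms $du$. We obtain a curve $\Gamma\subset\mathbb P^N$ of degree $2N$. Let $S$ be its normalisation, a compact and possibly disconnected Riemann surface. It carries meromorphic coordinate functions $\xi_1,\dots,\xi_N$ and a meromorphic form $\omega$ which equals $du$ on each arc. The arcs account for the whole degree of $\Gamma$, so every component contains one of them. In particular, each $\xi_j$ with $j\geq1$ is nonconstant on every component.

Put $\xi_0=1$ and $\Psi=\sum_{\alpha=0}^Nv_\alpha\xi_\alpha$, with $v_0$ near $1$. The zeros of $\Psi$ on $S$ are simple and are exactly the $2N$ points on the arcs. The left sides of \eqref{tr} are the sums of the residues at these zeros of
\begin{equation}\label{forms}
\frac{\xi_\alpha\xi_\beta\,\omega}{\Psi},\qquad\frac{v_k\,d\xi_k}{\Psi},\qquad\frac{v_k\,\xi_j\,d\xi_k}{\Psi}.
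\end{equation}
By homogeneity the identities hold also for $v_0\neq1$. The residue theorem transfers them to the remaining poles, whose positions do not depend on $v$. The residue at such a point $O\in S$ is a rational function of $(v_0,\dots,v_N)$. Its denominator is a power of the linear form which vanishes when the hyperplane passes through the image of $O$ in $\mathbb P^N$.

\hd{The points at infinity} Let $O\in S$ lie over the hyperplane at infinity. In a local coordinate $t$ we have $(\xi_1,\dots,\xi_N)=t^{-n_O}(c^O+\cdots)$, with $n_O\geq1$ and $c^O\ne0$. The second form in \eqref{forms} and \eqref{t2} give
\[
\sum_O\frac{n_O\,c^O_k}{c^O\cdot v}=\frac2{v_k}\quad(1\le k\le N),\qquad\text{that is,}\qquad\prod_O(c^O\cdot v)^{n_O}=\mathrm{const}\cdot\prod_{k=1}^Nv_k^2 .
\]
So the points of $\Gamma$ at infinity are the directions $e_1,\dots,e_N$ of the coordinate axes, and the numbers $n_O$ over each $e_k$ add up to $2$.

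We claim that $\xi_j$ is finite over $e_k$ when $j\ne k$. This is clear if there are two points over $e_k$, each with $n_O=1$. Otherwise there is one point, where we can take $\xi_k=t^{-2}$ and $\xi_l=\beta_l/t+\gamma_l+\cdots$ for $l\ne k$. The third form in \eqref{forms} has there the residue
\[
-2\gamma_j+\frac{2\beta_j}{v_k}\sum_{l\ne0,k}\beta_lv_l .
\]
Its residues at the other points at infinity have no pole along $v_k=0$. By \eqref{t3} the total is independent of $v$. Hence $\beta_j^2=0$, which proves the claim.

Thus \emph{each $\xi_k:S\to\mathbb P^1$ has degree two, and different $\xi_k$ have no common pole.}

\hd{The differential equation} Consider the first form in \eqref{forms}, and group its residues at the fixed poles according to their images in $\Gamma$. By \eqref{t1} the groups add up to zero. Different points of $\Gamma$ give non-proportional denominators, so no group can have a pole in $(v_0,\dots,v_N)$. Being homogeneous of degree $-1$, each group vanishes.

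At a finite point of $\Gamma$, take $\alpha=0$ and $\Psi=\xi_1-\theta$, and expand in $1/\theta$. At $e_l$, take $\alpha=l$ and $\Psi=\xi_l-\theta$, and expand in $\theta$. For all $n\ge0$ and $0\le\beta\le N$ we obtain
\begin{subequations}
\begin{align}
\sum_{O\text{ over a finite point}}\Res_O\ \xi_1^n\,\xi_\beta\,\omega&=0,\label{r1}\\
\sum_{O\text{ over }e_l}\Res_O\ \xi_l^{-n}\xi_\beta\,\omega&=0.\label{r2}
\end{align}
\end{subequations}
Let $M_l$ be the set of functions $\sum_{\beta\ne l}g_\beta(1/\xi_l)\,\xi_\beta$ near the fibre over $e_l$, where the $g_\beta$ are convergent power series and $\beta=0$ is included. Any $F\in M_l$ is holomorphic near this fibre. Since $\xi_l$ has degree two, $F^2=(\tr F)F-\Nm F$, where the trace and the norm along $\xi_l$ are power series in $1/\xi_l$. So $M_l$ is closed under squaring, and hence is a ring. By \eqref{r2},
\begin{equation}\label{r3}
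\sum_{O\text{ over }e_l}\Res_OF\omega=0\qquad(F\in M_l).
\end{equation}

From now on, traces and norms are taken along the double cover $\theta=\xi_1$. The map $S\to\Gamma$ is generically injective, so some $\xi_j$ with $j\ge2$ separates the two sheets. Define
\[
A(\theta)=\prod_O\bigl(\theta-\xi_1(O)\bigr),\qquad B=-A\tr\xi_j,\qquad C=A\Nm\xi_j,
\]
where $O$ runs over the two poles of $\xi_j$, counted with multiplicity. The functions $B,C$ have no finite poles, and $\xi_j$ is finite over $\theta=\infty$. So $A,B,C$ are polynomials of degree at most two, and $A(\xi_1)\xi_j^2+B(\xi_1)\xi_j+C(\xi_1)=0$. The function
\[
K=2A(\xi_1)\,\xi_j+B(\xi_1)=-B(\xi_1)-2C(\xi_1)/\xi_j
\]
changes sign when the sheets are exchanged. Its square is the nonzero polynomial $B^2-4AC$ in $\xi_1$. The two expressions for $K$ show that $K\in M_l$ for every $l\ge2$.

Let $\chi$ be $\omega$ or $K\omega$. By \eqref{r1} and \eqref{r3}, the residues of $\theta^n\tr\chi$ at finite values of $\theta$ add up to zero for every $n\ge0$. By polynomial interpolation, $\tr\chi$ has no finite poles. By \eqref{r2} with $l=1$, the forms $\tr\omega$ and $\tr(\xi_j\omega)$ are holomorphic at $\theta=\infty$. It follows that $\tr\omega=0$, so $\omega$ also changes sign between the sheets. It also follows that $\tr(K\omega)=2A\tr(\xi_j\omega)$ has at most a double pole at infinity and no other pole. Hence
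\[
K\omega=C_0\,d\xi_1
\]
for a constant $C_0\ne0$. On the first arc, $\omega=du$ and $\xi_1=h(u-y_1)$. Squaring, we conclude that
\begin{equation}\label{ode}
(h')^2=Q(h),\qquad Q=(B^2-4AC)/C_0^2,\qquad\deg Q\le4 .
\end{equation}
Thus $h$ is an elliptic function of order two or a degeneration of one. Appendix \ref{appB} shows that this gives \eqref{f}.

\hd{The potential} Suppose now that the constant in \eqref{acc} is zero. After dividing by $a$, shifting $x$ and $w$ by $\mp c$ and dropping $d$, which cancels from \eqref{EL}, we may assume $\varphi=\varphi_*+bu$. Let $G_0$ be the potential in \eqref{norm}. Take a generic segment and put $z=y+rv$.

After division by $r$, equations \eqref{Ex} and \eqref{Ew} reduce at $r=0$ to \eqref{con}, whose roots are simple. They therefore have holomorphic solutions $x(r)$, $w(r)$ through the segment. The function $h$ is $\Lambda$-periodic, and $h(\lambda-u)=h(u)$ for RS and CM. Since the points $\xi^\mu$ are distinct, the numbers $x_i$, $w_i+\lambda$ are distinct modulo $\Lambda$ in these two cases. For GF the $x_i$ are distinct modulo $\Lambda$, and so are the $w_i$.

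By Lemma \ref{bil}(i), $x(r),w(r)$ split $T$ for small $r\ne0$. By (ii), the number $\Xi(x(r)+w(r)-y-z)$ lies in $\Lambda$. It vanishes at $r=0$, so it is zero. By (iii), equation \eqref{Ey} holds with $G_0$ in place of $G$. Letting $r\to0$ and comparing with \eqref{EL}, we get $\partial_jG=\partial_jG_0$, modulo $2\pi\mathrm i$ for RS and GF. This completes the proof of Theorems \ref{com} and \ref{main}. \qed

\hd{The elliptic Goldfish system} By this we mean the system obtained on replacing $\sinh$ by $\sigma$ in the GF Lagrangian of \cite[appendix C]{JYT}.

\begin{cor}
Let $f'=\log\sigma$ and $N\ge2$. For every potential $G$, the 1-form \eqref{L} is neither closed nor consistent near any regular segment. The same holds with the Jacobi function $\theta_1$ in place of $\sigma$.
\end{cor}

\begin{proof}
The poles of $h$ form a lattice of rank two, and all of them are simple with residue $1$. In \eqref{list}, the poles of $\varphi_*'$ have residues of both signs for RS, are double for CM, and form a group of rank at most one for GF.
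\end{proof}

The continuous-time model called elliptic GF in \cite{KNY} has the potential $-\ln|C_1\wp+C_2|$. It is of RS form, and the corollary does not concern it.

\section{The continuous-time flows}\label{cont}

In this section we expand the maps of Theorem \ref{exist} in the lattice parameter. The passage from closure to commuting Hamiltonians follows \cite{S}, and we use the phase-space form of the continuous Lagrangians, as in \cite{CDS}.

\hd{Hamiltonians} Write the displacement of the centre of mass under $B_p$ as
\[
H(x,P;\varepsilon_p)=\Xi(x-y)=\sum_{k\ge1}\varepsilon_p^k\,H_k(x,P).
\]
The second identity in Theorem \ref{exist} says that $H(\varepsilon_p)\circ B_q=H(\varepsilon_p)$ for all $p,q$. Take the exterior derivative of \eqref{dL}, contract it with $\partial/\partial p$, and use this invariance. We obtain
\[
\frac{\partial y}{\partial p}=\frac{\partial H}{\partial P}(y,\widetilde P;\varepsilon_p),\qquad\frac{\partial\widetilde P}{\partial p}=-\frac{\partial H}{\partial x}(y,\widetilde P;\varepsilon_p).
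\]
Differentiating the invariance with respect to $q$ therefore gives $\{H(\varepsilon_p),H(\varepsilon_q)\}=0$. Hence $\{H_k,H_l\}=0$ for all $k,l$.

With $b=0$ and $x_{ij}=x_i-x_j$, equation \eqref{step} gives the familiar Hamiltonians
\begin{align*}
\text{RS:}\quad H_1&=-[\lambda]\sum_ie^{P_i}\prod_{j\ne i}\left(\frac{[x_{ij}+\lambda][x_{ij}-\lambda]}{[x_{ij}]^2}\right)^{1/2},\\
\text{CM:}\quad H_3&=\sum_iP_i^2+\sum_{i\ne j}\rho'(x_{ij})+\mathrm{const}.
\end{align*}
For $[u]=\sinh u$, the flow of $H_3$ is $d^2x_i/dt^2=-8\sum_{j\ne i}\cosh x_{ij}/\sinh^3x_{ij}$. This is the flow labelled $t_2$ in \cite{JYT}.

\hd{Lagrangians} Let $t_k$ be the time of $H_k$, and put $\Lag_{(t_k)}=P\cdot\partial x/\partial t_k-H_k$. The Euler-Lagrange equations are Hamilton's equations for the commuting flows. On their solutions every $H_k$ is constant, so
\[
\frac{\partial\Lag_{(t_k)}}{\partial t_l}-\frac{\partial\Lag_{(t_l)}}{\partial t_k}
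=\frac{\partial P}{\partial t_l}\cdot\frac{\partial x}{\partial t_k}-\frac{\partial P}{\partial t_k}\cdot\frac{\partial x}{\partial t_l}=\{H_k,H_l\}=0 .
\]
Thus the continuous-time closure relation holds for every pair of flows and every system in \eqref{list}.

\section{Summary}

We have solved the closure relation for Lagrangians of the form \eqref{L} whose interaction is not of finite rank. The solutions are the three families \eqref{list}, with the potential determined by the interaction. Of the two systems left open in \cite{JYT}, the elliptic RS system is on the list and the elliptic GF system is not. The list does not depend on $N$. So uniform motion of the centre of mass for two particles already implies that the same interaction gives commuting flows and a closed 1-form for any number of particles.

The hypothesis on $h$ cannot be dropped. For $N=3$, $f=u^4$ and $G(y)=\sum_{j\ne k}f(y_j-y_k)$, one finds
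\[
\Lag_p=4\delta_1\delta_3-3\delta_2^2+p\,\delta_1,\qquad\delta_k=\sum_i(x_i^k-y_i^k).
\]
This is free motion in the three power sums. Opposite edges of a square have the same $\delta_k$, so $\Delta=0$.

Our result concerns identical particles and a lattice parameter that enters as in \eqref{L}. We have not classified Lagrangians in which $f$ and $G$ themselves depend on $p$, or in which different pairs interact differently.

\appendix

\section{The bilinear identities}\label{appA}

Here we prove Lemma \ref{bil}. The term $bu$ in \eqref{norm} adds $\frac b2\,\Xi(x-y)^2$ to $\Lag_p$, and hence adds $b\,\Xi(z-y)\,\Xi(x+w-y-z)$ to $\Delta$. In \eqref{Ex} and \eqref{Ew} its only effect is to replace $r$ by $s$. The same is true in \eqref{Ey} and \eqref{Ez} when $\Xi(x+w-y-z)=0$. We may therefore take $b=0$ and $r=s$.

\hd{Part (i)} Since $[u]$ is odd, \eqref{Ex} and \eqref{Ew} (exponentiated for RS and GF) become the stated equations after clearing denominators. The converse holds whenever their terms are finite.

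\hd{Part (ii)} The hypotheses imply that $T$ is nonzero at $y_j$, $y_j+\lambda$, $z_j$ and $z_j+\lambda$. So
\[
R(u)=\frac{T(u)}{Y(u)Z(u-\lambda)}
\]
has exactly $2N$ poles modulo $\Lambda$, counted with multiplicity. For RS, CM and GF it equals, respectively,
\[
e^s-\frac{Y(u-\lambda)Z(u)}{Y(u)Z(u-\lambda)},\qquad s+\frac{Y'}Y-\frac{Z'}Z,\qquad 1+e^{2s}-e^s\Bigl(\frac YZ+\frac ZY\Bigr).
\]
According to the choice of $[u]$, the function $R$ is elliptic, or rational in $e^{2\kappa u}$ with the same finite value at $0$ and $\infty$, or rational in $u$ of the form $\mathrm{const}+O(u^{-2})$. If $x,w$ split $T$, they account for all the zeros of $R$. In the last two cases the limiting value is therefore nonzero. In all three cases the sum of the zeros then equals the sum of the poles modulo $\Lambda$, which is (ii).

\hd{Part (iii)} If the two sums are equal, then
\[
T(u)=C\,X(u)\,W(u-\lambda)
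\]
with a constant $C\ne0$. The nonvanishing noted above shows that all terms of \eqref{E} are finite. So \eqref{Ex} and \eqref{Ew} hold by part (i). The exchange $y\leftrightarrow z$, $s\to-s$ multiplies the functions \eqref{T} by constants and turns \eqref{Ey} into \eqref{Ez}. It remains to check \eqref{Ey}. Let $\Sigma_j$ denote the sum on its left side.

For RS,
\[
e^{\Sigma_j}=\frac{T(y_j+\lambda)}{T(y_j)}=-e^s\,\frac{Y(y_j+\lambda)}{Y(y_j-\lambda)}=e^s\prod_{k\ne j}\frac{[y_j-y_k+\lambda]}{[y_j-y_k-\lambda]}=e^{s+\partial_jG}.
\]
For CM,
\[
\Sigma_j=\frac{T'(y_j)}{T(y_j)}=s+\frac{Y''(y_j)}{Y'(y_j)}=s+2\sum_{k\ne j}\rho(y_j-y_k)=s+\partial_jG .
\]
For GF we have $T_1=C_1X$ and $T_2=C_2W$. Evaluating $T_1/Y$ as $\kappa u\to+\infty$ and $T_2/Z$ as $\kappa u\to-\infty$ gives
\[
C_1e^{\kappa\,\Xi(y-x)}=e^s-e^{\kappa\,\Xi(y-z)}=C_2e^{\kappa\,\Xi(w-z)},
\]
so $C_1=C_2$. In the rational case both constants equal $e^s-1$. Hence
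\[
e^{\Sigma_j}=(-1)^N\frac{T_2(y_j)}{T_1(y_j)}=(-1)^{N-1}e^s=e^{s+\partial_jG}.
\]
This proves the lemma. \qed

\section{The normal forms}\label{appB}

We solve \eqref{ode} for a function $h$ that is not an exponential polynomial. If $\deg Q\le2$, then $h''=\frac12Q'(h)$ is linear with constant coefficients, which is excluded. Below, $\wp$ is the Weierstrass function or one of its degenerations, so that $\wp=-\rho'+\mathrm{const}$.

If $\deg Q=3$, an affine change of $h$ gives the Weierstrass equation. So $h(c+u)=a\rho'(u)+b$, which is CM.

If $\deg Q=4$ and $Q$ has a simple root $h_0$, then $g=1/(h-h_0)$ satisfies $(g')^2=g^4Q(h_0+1/g)$. The right side is a cubic with nonzero constant term. Hence $g$ is a constant multiple of $\wp(u-u_0)-\wp(\eta)$, with $\wp'(\eta)\ne0$. Here we use that a degenerate $\wp$ omits only the multiple root of its cubic. The identity
\[
\frac{\wp'(\eta)}{\wp(\eta)-\wp(u)}=\rho(u+\eta)-\rho(u-\eta)-2\rho(\eta)
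\]
gives RS, with $c=u_0-\eta$ and $\lambda=2\eta\notin\Lambda$.

If $\deg Q=4$ and $Q$ has no simple root, then $Q$ is the square of a quadratic polynomial. So $h$ solves a Riccati equation with constant coefficients. Its nonconstant solutions are $h(c+u)=b+a\kappa\coth\kappa u$ or $h(c+u)=b+a/u$, which is GF.

\end{document}
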